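\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypothesis}

\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill $\Box$ \medskip}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Generalised quadrangles of holomorph type]{An elementary proof that there are no generalised quadrangles of holomorph type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a point-primitive, line-transitive collineation group of a finite thick generalised quadrangle.
Bamberg, Popiel and Praeger proved, using the Classification of Finite Simple Groups, that $G$ has only one minimal normal subgroup.
We deduce this directly from the generalised quadrangle axiom and Lagrange's Theorem, without using any property of simple groups.
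With the addition of Higman's inequality, the method also dispenses with line-transitivity: a point-regular group whose left and right multiplications are all collineations must be Abelian.
\end{abstract}

\maketitle

\section{Introduction}

A {\em generalised quadrangle} is a geometry of points and lines in which two distinct points lie on at most one common line, and which satisfies the {\em generalised quadrangle axiom}: a point off a line $\ell$ is collinear with exactly one point of $\ell$.
The notion is due to Tits~\cite{Tits}.
We consider only finite generalised quadrangles that are {\em thick}, meaning that there are at least three points on every line and at least three lines through every point.
Such a geometry has an {\em order} $(s,t)$, with $s,t\ge 2$: every line has $s+1$ points, every point lies on $t+1$ lines, and there are $(s+1)(st+1)$ points altogether (see \cite[Corollary~1.5.3]{HvM} and \cite[1.2.1]{FGQ}).

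There has been much work on collineation groups that are primitive on points.
Those that are also primitive on lines are almost simple, by a theorem of Bamberg et~al.~\cite{BGMRS}.
Under the weaker assumption of transitivity on lines, Bamberg, Glasby, Popiel and Praeger~\cite{BGPP} determined the examples of affine type, building on work of De Winter and Thas~\cite{DWT} on Abelian point-regular groups.
Bamberg, Popiel and Praeger~\cite{BPP1} then treated the O'Nan--Scott types {\em holomorph simple} (HS) and {\em holomorph compound} (HC), which consist of the primitive groups with more than one minimal normal subgroup.
Our purpose is to give a short proof of their result \cite[Theorem~1.1]{BPP1}.

\begin{Thm} \label{main}
Let $\mathcal{Q}$ be a finite thick generalised quadrangle.
Every point-primitive, line-transitive collineation group $G$ of $\mathcal{Q}$ has a unique minimal normal subgroup.
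Equivalently, its action on points is of neither type HS nor type HC.
\end{Thm}

The original proof bounds the order of a simple group in terms of its outer automorphism group, and runs through the Classification of Finite Simple Groups once for each of the two types.
The assumption on lines was later removed for type HC by the same authors \cite[Theorem~5.8]{BPP2}, and for type HS by Di and Feng \cite[Theorem~4.1]{DF}, so these two results together give a second proof.
The argument of Di and Feng is the closest to ours.
They take an involution in the simple group, which exists by the Feit--Thompson Theorem, and analyse its fixed points and lines by means of Benson's congruence, the classification of fixed substructures, and restrictions on the orders of subquadrangles.

We need none of these tools, and we do not separate the two types.
In both cases the points can be identified with a non-Abelian group $M$, and the lines through the identity are subgroups of $M$.
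The main observation is that two of these subgroups centralise each other as soon as a single non-trivial element of one normalises the other.
Line-transitivity makes the normalisers so large that this always happens, and it follows that $M$ is Abelian after all.
At the cost of quoting Higman's inequality, the same observation yields a more general statement, which includes the two results of \cite{BPP2,DF} just mentioned.
Recall that a permutation group is {\em quasiprimitive} if all of its non-trivial normal subgroups are transitive; every primitive group has this property.

\begin{Thm} \label{general}
Suppose that the point set of a finite thick generalised quadrangle is a group $M$, and that all left and right multiplications by elements of $M$ are collineations.
Then $M$ is Abelian.
Consequently, every point-quasiprimitive collineation group of a finite thick generalised quadrangle has a unique minimal normal subgroup.
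\end{Thm}

Section~\ref{sec:prelim} contains four short lemmas, from which Theorem~\ref{main} is deduced in Section~\ref{sec:main}.
Theorem~\ref{general} is proved in Section~\ref{sec:general}, and is not needed for Theorem~\ref{main}.

\section{Preliminaries} \label{sec:prelim}

We regard lines as sets of points, and each point as collinear with itself.
By the generalised quadrangle axiom, any set of pairwise collinear points is contained in a line.
We work in the following setting.

\begin{Hyp} \label{hyp}
The point set of a finite thick generalised quadrangle of order $(s,t)$ is a group $M$, and the map $x\mapsto gxh$ is a collineation for all $g,h\in M$.
The set of $t+1$ lines through the identity $1\in M$ is denoted by $\Sigma$.
\end{Hyp}

The reduction to this setting is a standard piece of permutation group theory.

\begin{La} \label{reduction}
Suppose that a point-quasiprimitive collineation group of a finite thick generalised quadrangle has distinct minimal normal subgroups $K$ and $M$.
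Then the point set can be identified with $M$ so that $K$ and $M$ act as the groups of all left and all right multiplications, respectively.
In particular, Hypothesis~\ref{hyp} holds and $M$ is non-Abelian.
\end{La}

\begin{Prf}
Both subgroups are transitive on points, and $[K,M]\le K\cap M=\{1\}$.
An element of $M$ that fixes a point therefore fixes the whole $K$-orbit of that point, and so is trivial.
Thus $M$ is regular, and we may identify the point set with $M$ acting on itself by right multiplication.
If $k\in K$ sends $1$ to $g$, then it sends each $x\in M$ to $gx$, because it commutes with right multiplication by $x$.
Every $g\in M$ arises in this way, since $K$ is transitive.
If $M$ were Abelian, then left and right multiplications would coincide, giving $K=M$.
\end{Prf}

For the rest of this section, assume Hypothesis~\ref{hyp}.
Conjugation by an element of $M$ is a collineation fixing $1$, and so permutes $\Sigma$.
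The next fact is known in the holomorph setting (see \cite[Lemmas~2.1 and~2.4]{BPP1} and \cite[Lemma~5.3]{BPP2}).
We derive it from the familiar remark that a graph on a group which is invariant under left and right multiplication is also invariant under inversion.

\begin{La} \label{subgroups}
Every $A\in\Sigma$ is a subgroup of $M$, of order $s+1$ and index $st+1$.
\end{La}

\begin{Prf}
For $x,y\in A$, the collineation $z\mapsto x^{-1}zy^{-1}$ sends $x$ and $y$ to $y^{-1}$ and $x^{-1}$.
Hence $A^{-1}=\{x^{-1} \mid x\in A\}$ consists of $s+1$ pairwise collinear points, and so is a line.
If $a\in A\setminus\{1\}$, then the lines $A^{-1}a$ and $A$ both contain $1$ and $a$, so they are equal.
That is, $x^{-1}a\in A$ for all $x\in A$ and $a\in A\setminus\{1\}$.
For each $x\in A$, the line $x^{-1}A$ therefore shares at least $s\ge 2$ points with $A$, and so $x^{-1}A=A$.
Thus $A$ is a subgroup, and its index is $|M|/(s+1)=st+1$.
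\end{Prf}

The following lemma is the key step.
It may be compared with \cite[Lemma~4.3(2)]{DF}, which says that $N_M(A)=C_M(u)A$ when $M$ is simple and $u\in A$ is an involution.

\begin{La} \label{key}
Let $A,B\in\Sigma$ be distinct.
If $B\cap N_M(A)\neq\{1\}$, then $A$ and $B$ centralise each other.
\end{La}

\begin{Prf}
We first show that, for any distinct $A,B\in\Sigma$,
\begin{equation} \label{eq:cent}
A \text{ centralises } B\cap N_M(A).
\end{equation}
Let $1\neq b\in B\cap N_M(A)$.
Since $b\notin A$, the line $Ab=bA$ does not contain $1$, so $b$ is its only point collinear with $1$.
Conjugation by any element of $A$ fixes both this line and the point $1$, and hence fixes $b$.
This proves \eqref{eq:cent}.

By assumption, such an element $b$ exists.
Conjugation by any element of $A$ fixes the two points $1$ and $b$, and hence the line $B$ joining them.
Thus $A\cap N_M(B)=A$, and \eqref{eq:cent}, with $A$ and $B$ interchanged, says that $B$ centralises $A$.
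\end{Prf}

\begin{La} \label{abelian}
If every two distinct members of $\Sigma$ centralise each other, then $M$ is Abelian.
\end{La}

\begin{Prf}
Let $A\in\Sigma$, and choose $B\in\Sigma\setminus\{A\}$.
For each $x\in M$, the line $Bx$ has a point $d$ collinear with $1$.
Thus $x=bd$, where $b\in B$ and $d$ lies in some member of $\Sigma$; in particular, the members of $\Sigma$ generate $M$.
Unless $d\in A\setminus\{1\}$, both $b$ and $d$ centralise $A$.
Hence at most $(s+1)s$ elements of $M$ lie outside $C_M(A)$.
This is less than half of $|M|=(s+1)(st+1)$, because $t\ge 2$, and so $C_M(A)=M$.
As $A$ was arbitrary, $M$ is generated by central subgroups.
\end{Prf}

\section{Proof of Theorem~\ref{main}} \label{sec:main}

Suppose that $G$ has distinct minimal normal subgroups $K$ and $M$.
By Lemma~\ref{reduction}, Hypothesis~\ref{hyp} holds and $M$ is non-Abelian.
The $KM$-orbit of a line $A\in\Sigma$ consists of the lines $gAh=(gAg^{-1})gh$ with $g,h\in M$, namely the right cosets of the conjugates of the subgroup $A$.
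A right coset determines its subgroup, so this orbit has length $(st+1)\,|M:N_M(A)|$.
Since $KM$ is normal in the line-transitive group $G$, its orbits on lines have equal lengths.
Therefore,
\[
r:=|M:N_M(A)|
\]
is independent of $A\in\Sigma$.

Now $r$ divides $t+1$, because $\Sigma$ is a union of conjugacy classes of subgroups, each of size $r$.
Also $r$ divides $|M:A|=st+1$, because $A\le N_M(A)$.
Hence $r$ divides
\[
s(t+1)-(st+1)=s-1,
\]
and in particular $r<s+1$.
If $A,B\in\Sigma$ are distinct, then two of the $s+1$ elements of $B$ must therefore lie in the same coset of $N_M(A)$, so $B\cap N_M(A)\neq\{1\}$.
By Lemmas~\ref{key} and~\ref{abelian}, $M$ is Abelian, a contradiction.
\hfill $\Box$

\section{Proof of Theorem~\ref{general}} \label{sec:general}

The second assertion follows from the first by Lemma~\ref{reduction}, so we assume Hypothesis~\ref{hyp} and show that $M$ is Abelian.
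The counting below follows Di and Feng: the congruence modulo $s$ appears in the proof of \cite[Corollary~3.4]{DF}, and the two counts of conjugates appear in \cite[Section~4]{DF}.
Lemma~\ref{key} takes the place of their analysis of involutions.

Let $A\in\Sigma$, and let $n$ be the number of members of $\Sigma\setminus\{A\}$ that centralise $A$.
By Lemma~\ref{key}, the points of $N_M(A)\setminus A$ collinear with $1$ are precisely the $sn$ non-trivial elements of these members.
Each coset $Ax\neq A$ is a line not containing $1$, and so has exactly one point collinear with $1$.
Hence
\[
|N_M(A)|=(s+1)(sn+1).
\]
If $n=0$, then $A$ has $st+1>|\Sigma|$ conjugates, which is impossible.
So some $B\in\Sigma\setminus\{A\}$ centralises $A$, and we have a chain of subgroups
\[
AB\le N_M(A)\le M, \quad \text{where } |AB|=(s+1)^2.
\]
All three orders are congruent to $1$ modulo $s$, so each of the two successive indices is either $1$ or at least $s+1$.
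Higman's inequality \cite[1.2.3]{FGQ} states that $t\le s^2$, and gives $|M|\le (s+1)(s^3+1)<(s+1)^4$.
One of the two indices is therefore $1$.
That is, either $A$ is normal in $M$, or $n=1$ and $A$ has exactly
\[
r:=\frac{st+1}{s+1}
\]
conjugates.

Suppose that some $A\in\Sigma$ is not normal in $M$.
Every normal member of $\Sigma$ centralises $A$, by Lemma~\ref{key}, so there is at most $n=1$ such member.
The non-normal members thus number $t$ or $t+1$, and they fall into conjugacy classes of size $r$.
However, neither $t$ nor $t+1$ is a multiple of $r$, because
\[
t-r=\frac{t-1}{s+1}>0 \quad\text{and}\quad 2r-(t+1)=\frac{(s-1)(t-1)}{s+1}>0.
\]
This contradiction shows that every member of $\Sigma$ is normal in $M$.
By Lemmas~\ref{key} and~\ref{abelian}, $M$ is Abelian.
\hfill $\Box$

\end{document}
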